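\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ot}{\otimes}
\newcommand{\V}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\mathsf D}
\newcommand{\cop}{\mathrm{cop}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\MF}{MF}
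\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Support varieties and supersingular primes]
{Support varieties for some pointed Hopf algebras and supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M05, 14F08}
\keywords{support varieties; tensor product property; pointed Hopf algebra;
matrix factorization; elliptic curve}

\begin{abstract}
We show that the tensor product property for support varieties of a finite
dimensional Hopf algebra can depend on the arithmetic of the ground field.
In each characteristic other than~$3$ we construct a pointed Hopf algebra $A$
of dimension $243$ such that $A$, $A^{\cop}$, and $A\ot A$ have the property,
$A\ot A^{\cop}$ does not, and $A\ot A\ot A$ has it if and only if the
characteristic is $0$ or congruent to $1$ modulo~$3$.
Whenever the property fails here, some nonprojective module has a projective
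tensor square.
Thus the property is not preserved by tensor products of Hopf algebras, and no
first order condition on structure constants characterizes it.
The proof relates projective tensor products of modules to isotropic
subvarieties of powers of an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

The support variety $\V(M)$ of a module $M$ measures how far $M$ is from being
projective. For finite group schemes, support varieties turn tensor products
into intersections~\cite{FP}. They do the same for quantum elementary abelian
groups, by work of Pevtsova and Witherspoon~\cite{PeW}, and for bosonized
quantum complete intersections with generic parameters, by work of Negron and
Pevtsova~\cite{NP}.

For general Hopf algebras they do not. Counterexamples were found by Benson
and Witherspoon~\cite{BW} and by Plavnik and Witherspoon~\cite{PW}, and were
extended to tensor categories in~\cite{BPW2}. In these examples a finite group
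moves the points of the variety, and even the inclusion
$\V(M\ot N)\subseteq \V(M)\cap\V(N)$ is lost.
The guiding problem of~\cite{PW} is to find necessary or sufficient conditions
on a finite dimensional Hopf algebra for each of the following to hold for all
modules $M$ and $N$:
\begin{itemize}
\item[(1)] $M\ot N$ is projective exactly when $N\ot M$ is.
\item[(2)] If a tensor power of $M$ is projective, then so is $M$.
\item[(3)] $\V(M\ot N)=\V(M)\cap \V(N)$.
\end{itemize}
Statement (3) is the {\em tensor product property}, and it implies the other
two. Criteria for it in terms of the module category are known: They involve
completely prime thick ideals~\cite{NVY} or, in the braided case, periodic
objects~\cite{BPW1}. One would like a criterion that can be read from the Hopf
algebra itself.

In this paper we show that any such criterion must involve number theory.
We define a pointed Hopf algebra $A$ of dimension $3^5$ whose structure
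constants lie in $\Z[\omega]$, where $\omega$ is a primitive cube root of~$1$.
Our main result, Theorem~\ref{thm:main}, states that $A\ot A\ot A$ satisfies
(1), (2), and (3) in characteristic~$0$ and in characteristic
$p\equiv 1\pmod 3$, and satisfies none of them in characteristic
$p\equiv 2\pmod 3$. So all three statements violate the Lefschetz principle.
None of them can be characterized, uniformly in the field, by polynomial
equations and inequations in the structure constants, even after discarding
finitely many characteristics (Corollary~\ref{cor:elementary}).
The theorem also states that $A$ and its coopposite $A^{\cop}$ always satisfy
(1), (2), and (3), while $A\ot A^{\cop}$ never does. So these statements are
not inherited by tensor products of Hopf algebras, even over $\mathbb C$.
The inclusion $\V(M\ot N)\subseteq\V(M)\cap\V(N)$ holds in all of our examples.

In Section~\ref{two} we define the Hopf algebras and convert (1), (2), and (3)
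into one statement about matrix factorizations of Fermat cubics. This rests on
the description of support varieties by hypersurfaces due to Avramov and
Buchweitz~\cite{AB}, brought to Hopf algebras in~\cite{NP}.
In Section~\ref{three} we use a theorem of Orlov~\cite{O2} to pass to powers of
an elliptic curve $E$ with $j$-invariant~$0$. There, tensoring with a simple
module becomes a convolution twisted by the complex multiplication of $E$.
In Section~\ref{four} we prove an uncertainty principle for the Fourier--Mukai
transform. It shows that, in dimension at most three, the only obstruction to
the tensor product property is an isotropic elliptic curve.
In Section~\ref{five} we find that $E^3$ contains such a curve precisely when
$E$ is supersingular.

We do not settle the question, also recorded in~\cite{PW}, of whether (3) holds
for every quasitriangular Hopf algebra.

Throughout, $k$ is an algebraically closed field of characteristic other
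than~$3$, and $\omega\in k$ is a primitive cube root of~$1$. Modules of finite
dimensional algebras are finite dimensional left modules. A set of objects
{\em generates} a triangulated category if no proper thick subcategory
contains it.

\section{Pointed Hopf algebras, hypersurfaces, and support varieties}\label{two}

In this section we introduce our examples and reduce statements (1), (2),
and (3) for them to a question about matrix factorizations.

\subsection*{The Hopf algebras}
Let
\[
\Gamma=\{t=(t_1,t_2,t_3)\in (k^\times)^3 : t_1^3=t_2^3=t_3^3=t_1t_2t_3=1\},
\]
a group of order~$9$. Let $U=k[y_1,y_2,y_3]\rtimes\Gamma$, where
$ty_it^{-1}=t_iy_i$. Put
\[
g_1=(\omega,\omega,\omega),\qquad g_2=(\omega^2,\omega,1),\qquad
g_3=(\omega^2,1,\omega),
\]
so that $g_1=g_2g_3$. Declare the elements of $\Gamma$ to be grouplike, and set
\begin{equation}\label{eqn:coprod}
\Delta(y_1)=y_1\ot g_1^{-1}+1\ot y_1,\qquad
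\Delta(y_i)=y_i\ot 1+g_i\ot y_i\quad (i=2,3).
\end{equation}
Each summand of $\Delta(y_i)$ commutes with each summand of $\Delta(y_j)$ for
$i\ne j$. It follows that $U$ is a pointed Hopf algebra, with
$\varepsilon(y_i)=0$ and with bijective antipode. The two summands of
$\Delta(y_i)$ commute up to a factor $\omega^{\pm1}$, so the central element
$y_i^3$ is primitive. We define
\[
A=U/(y_1^3,y_2^3,y_3^3).
\]
This Hopf algebra has dimension $243$. It is a bosonization of a quantum linear
space on three generators by a group of rank two.

For $r,s\geq 0$ with $n=r+s\geq 1$, let
\[
H=H_{r,s}=A^{\ot r}\ot (A^{\cop})^{\ot s},\qquad
\cU=\cU_{r,s}=U^{\ot r}\ot (U^{\cop})^{\ot s}.
\]
As algebras, $\cU=Q\rtimes\Gamma^n$ and $H=R\rtimes\Gamma^n$, where
$Q=k[y_1,\ldots,y_{3n}]$ and $R=Q/(y_1^3,\ldots,y_{3n}^3)$. The variables come
in $n$ {\em triples}, one for each tensor factor. The simple $H$-modules are
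the one dimensional modules $k_\chi$ given by the characters $\chi$ of
$\Gamma^n$.

For a $\cU$-module $Y$, let $Y\langle\chi\rangle$ be $Y$ with the same action
of $Q$ and with the action of $\Gamma^n$ multiplied by $\chi$. Write
$\Delta(y_i)=y_i\ot b_i+a_i\ot y_i$ with $a_i,b_i\in\Gamma^n$. Then
$Y\ot k_\chi$ is obtained from $Y\langle\chi\rangle$ by rescaling each $y_i$ by
$\chi(b_i)$, and $k_\chi\ot Y$ is obtained by rescaling each $y_i$ by
$\chi(a_i)$. A rescaling that is conjugation by an element of $\Gamma^n$ has no
effect, up to natural isomorphism. For instance, since $g_1=g_2g_3$,
\begin{equation}\label{eqn:twosided}
k_\chi\ot Y\ot k_\chi\simeq Y\langle\chi^2\rangle .
\end{equation}

\subsection*{Support varieties}
The algebra $\Ext^*_R(k,k)$ is the tensor product of an exterior algebra and a
polynomial algebra on $\Gamma^n$-invariant classes $\zeta_1,\ldots,\zeta_{3n}$
of degree~$2$. So $\Ext_H^*(k,k)=\Ext_R^*(k,k)^{\Gamma^n}$ is
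$k[\zeta_1,\ldots,\zeta_{3n}]$ modulo nilpotents. The {\em support variety}
$\V(M)\subseteq k^{3n}$ of an $H$-module $M$ is the support of
$\Ext_H^*(M,M)$ over this polynomial algebra. It is also the support of
$\Ext^*_H(M,H/\Jac(H))=\Ext^*_R(M,k)$, and it is contained in $\{0\}$ if and
only if $M$ is projective~\cite{EHTSS}. The algebra $H$ has a single block, so
its center is local. Adjoining the center to $k[\zeta_1,\ldots,\zeta_{3n}]$, as
in the Hochschild cohomology setting of~\cite{PW}, therefore gives the same
varieties.

For $0\neq c\in k^{3n}$, let $f_c=\sum_i c_iy_i^3$. This element is central and
primitive, so $\cU/(f_c)$ is a Hopf algebra.

\begin{theorem}[{\cite{AB,NP}}]\label{thm:hyper}
A nonzero point $c$ lies in $\V(M)$ if and only if $M$ has infinite projective
dimension over $\cU/(f_c)$, or equivalently over $Q/(f_c)$.
\end{theorem}

We recall why the commutative result \cite[Theorem~2.5]{AB} applies. Lift a
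projective resolution of $k$ over $H$ to a sequence $(P,d)$ of projective
$\cU$-modules, and write $d^2=\sum_i y_i^3\tau_i$. The operators $\tau_i$
represent the classes $\zeta_i$. As $y_i^3$ is primitive, $P\ot M$ is a lift of
a projective resolution of $M$, with operators $\tau_i\ot 1$. So the $\zeta_i$
act as the usual cohomology operators~\cite{Ei}.

The tensor product of a projective $\cU/(f_c)$-module with any module, on
either side, is projective. Hence
\begin{equation}\label{eqn:inclusion}
\V(M\ot N)\subseteq \V(M)\cap\V(N).
\end{equation}
Let $M^\vee$ be the dual of $M$ for which $M^\vee\ot-$ is right adjoint to
$M\ot-$. Every $H$-module has the form $M^\vee$. By rigidity, $M$ is a summand
of $M\ot M^\vee\ot M$ and $M^\vee$ is a summand of $M^\vee\ot M\ot M^\vee$, so
$\V(M^\vee)=\V(M)$.

\subsection*{Matrix factorizations}
A {\em matrix factorization} of a central element $f$ of a ring is a
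$\Z/2$-graded finitely generated projective module $X$ with an odd endomorphism
$d$ such that $d^2=f$. For two of these, $\Hom(X,Y)$ is a $2$-periodic complex.
We write $X\perp Y$ if it is acyclic, and call $X$ {\em nonzero} if it is not
contractible.

Taking cokernels identifies the homotopy category of factorizations of $f_c$
over $\cU$ with the singularity category of $\cU/(f_c)$~\cite{Ei,Bu}. Thus each
$H$-module defines a factorization up to homotopy, and $M\perp N$ means that
$\Ext^j_{\cU/(f_c)}(M,N)=0$ for $j\gg0$. If $X$ is a factorization and $J$ is
an $H$-module, then $X\ot J$ and $J\ot X$ are factorizations since $f_c$ is
primitive, and these operations commute with taking cokernels. By
Theorem~\ref{thm:hyper}, $c\notin\V(L)$ if and only if $L\perp k_\chi$ for
all~$\chi$. Adjunction now gives
\begin{equation}\label{eqn:adj}
c\notin\V(M\ot N)\iff N\perp M^\vee\ot k_\chi\ \text{ for all }\chi .
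\end{equation}

We will need two simple observations.
\begin{itemize}
\item[(a)] If $X$ represents $M$, the cohomology of the periodic complex
$X\ot_Qk$ is $\Tor_j^{Q/(f_c)}(M,k)$ for $j\gg 0$. So this complex is not
acyclic when $c\in\V(M)$.
\item[(b)] Let $z_1,\ldots,z_e$ be central indeterminates over a ring
$\cU_0$, and let $X\perp Y$ be factorizations over $\cU_0[z_1,\ldots,z_e]$.
Then $X/(z)X\perp Y/(z)Y$ over $\cU_0$. Indeed, the $z_i$ form a regular
sequence on $\Hom(X,Y)$, so this complex stays acyclic modulo $(z)$.
\end{itemize}

The next lemma is a variant of the centralized tensor product property
of~\cite{NP}.

\begin{lemma}\label{lem:prime}
For all $H$-modules $M$ and $N$,
\[
\V(M)\cap\V(N)=\bigcup_\chi\V(M\ot k_\chi\ot N).
\]
\end{lemma}

\begin{proof}
One inclusion is~\eqref{eqn:inclusion}. Suppose $c\neq 0$ lies in the left side
and not in the right side. By \eqref{eqn:adj} and \eqref{eqn:twosided},
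$N\perp M^\vee\langle\chi^2\rangle$ for all $\chi$. Every character is a
square. Summing over characters, we see that factorizations $X$, $Y$
representing $N$, $M^\vee$ satisfy $X\perp Y$ over $Q$. By (b), the complex
$\Hom_k(X\ot_Qk,Y\ot_Qk)$ is acyclic. This contradicts~(a).
\end{proof}

Let $\mathbf 1=(1,\ldots,1)$, and let $\MF_{r,s}$ be the category of
factorizations of $f_{\mathbf 1}=y_1^3+\cdots+y_{3n}^3$ over $\cU_{r,s}$.

\begin{lemma}\label{lem:module}
For each $X$ in $\MF_{r,s}$ there is an $H$-module $N_X$ with
$\V(N_X)\subseteq k\mathbf 1$ that is represented by a nonempty finite direct
sum of shifts of $X$. In particular, the simple modules generate $\MF_{r,s}$.
\end{lemma}

\begin{proof}
Differentiating $d^2=f_{\mathbf 1}$ in a basis over $Q$ shows that $3y_i^2$ acts
null homotopically over $Q$. Multiplying the homotopy by $y_i/3$ and averaging
over $\Gamma^n$, we find that $y_i^3$ acts as zero on every object of the
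homotopy category.

The periodic complex $X/f_{\mathbf 1}X$ is acyclic, and
$y_2^3,\ldots,y_{3n}^3$ is a regular sequence on its terms. So it is also a
regular sequence on the cokernel $L$ of $X$. Let
$N_X=L/(y_2^3,\ldots,y_{3n}^3)L$. In the singularity category, $N_X$ is obtained
from $X$ by taking successive cones of zero maps, so it is a sum of shifts
of $X$. The periodic complex $H\ot_{\cU}X$ gives a projective resolution of
$N_X$, and it lifts to $X$, where $d^2=\sum_iy_i^3$. Thus all the $\zeta_i$ act
in the same way on $\Ext_H^*(N_X,N_X)$.
\end{proof}

\subsection*{A criterion for the tensor product property}
An {\em orthogonal pair} in $\MF_{r,s}$ is a pair of nonzero objects $X$, $Y$
such that $X\perp Y\ot k_\chi$ for all $\chi$.

\begin{theorem}\label{thm:criterion}
For $H_{r,s}$, each of the statements {\rm (1), (2), (3)} is equivalent to the
following: There is no orthogonal pair in $\MF_{r',s'}$ for any $r'\leq r$ and
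$s'\leq s$ with $r'+s'\geq1$. If this fails, then some nonprojective module has
a projective tensor square.
\end{theorem}

\begin{proof}
Suppose first that $X$, $Y$ is an orthogonal pair in $\MF_{r,s}$. Let $N=N_X$,
and choose $M$ with $M^\vee=N_Y$. By Lemma~\ref{lem:module} and
Theorem~\ref{thm:hyper}, $\V(M)=\V(N)=k\mathbf 1$. By \eqref{eqn:inclusion} and
\eqref{eqn:adj}, $M\ot N$ is projective. By Lemma~\ref{lem:prime}, there is a
character $\chi$ such that $L=(N\ot k_\chi)\ot M$ is not projective. Both
$M\ot(N\ot k_\chi)$ and $L\ot L$ are projective, so (1), (2), and (3) fail.
If the pair lies in $\MF_{r',s'}$, construct these modules for $H_{r',s'}$, and
take their external tensor products with the regular module of the remaining
factors.

Conversely, assume that there are no such pairs. It suffices to prove~(3).
Suppose that $c\neq0$ lies in $\V(M)\cap\V(N)$ and not in $\V(M\ot N)$.
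Rescaling the variables is a Hopf algebra automorphism, so we may assume that
each $c_i$ is $0$ or~$1$. Let $\cU'=Q'\rtimes\Gamma^n$ be the Hopf subalgebra
generated by $\Gamma^n$ and those $y_i$ with $c_i=1$. As $Q/(f_c)$ is a
polynomial ring over $Q'/(f_c)$, a module has finite projective dimension over
one if and only if it does over the other. So Theorem~\ref{thm:hyper},
statement~\eqref{eqn:adj}, and observation~(a) hold over $\cU'$. Let $X$, $Y$
represent $N$, $M^\vee$ over $\cU'$. Then $X\perp Y\ot k_\chi$ for all $\chi$.

Call a triple {\em full} if its three variables all lie in $\cU'$. Then
\[
\cU'\simeq\cU_{r',s'}\ot\bigl(k[z_1,\ldots,z_e]\rtimes\Gamma''\bigr),
\]
where the first factor comes from the full triples (it is $k$ if there are
none) and the second comes from the others. The group $\Gamma$ rescales any two
variables of a triple by arbitrary cube roots of~$1$. Hence
$Y\ot k_{\chi''}\simeq Y\langle\chi''\rangle$ for each character $\chi''$ of
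$\Gamma''$. Summing over $\chi''$, we find that $X\perp Y\ot k_{\chi'}$ over
$\cU_{r',s'}[z_1,\ldots,z_e]$ for each character $\chi'$ of $\Gamma^{r'+s'}$.
By~(b),
\[
X/(z)X\perp (Y/(z)Y)\ot k_{\chi'}\quad\text{for all }\chi',
\]
and by (a) neither $X/(z)X$ nor $Y/(z)Y$ is contractible. If $r'+s'\geq1$, this
is an orthogonal pair. If $r'+s'=0$, these are two complexes of vector spaces
with nonzero cohomology and acyclic $\Hom$ complex. Both cases are impossible.
\end{proof}

\section{Matrix factorizations and an elliptic curve}\label{three}

We now describe orthogonal pairs geometrically. All functors on sheaves are
derived. We use the notation of functions: For example, $F(x+a)$ is the
pullback of $F$ along $(x,a)\mapsto x+a$, juxtaposition is tensor product, and
$\int_a$ is pushforward along the projection forgetting~$a$. Base change and
the projection formula justify the usual manipulations of such integrals.

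\subsection*{Graded factorizations}
Grade $U$ by $\deg y_i=1$ and $\deg\Gamma=0$. Call a graded $U$-module
{\em admissible} if $g_1$ acts by $\omega^j$ in degree~$j$. Tensor products of
admissible modules are admissible. We have
$\Gamma=\langle g_1\rangle\times\Gamma_0$ with
$\Gamma_0=\langle(1,\omega,\omega^2)\rangle$, so admissible modules are the same
as graded modules for $k[y_1,y_2,y_3]\rtimes\Gamma_0$. Let $\cG$ be the dg
category of admissible graded matrix factorizations of $W=y_1^3+y_2^3+y_3^3$.
Its homotopy category is the graded singularity category of
$k[y_1,y_2,y_3]/(W)\rtimes\Gamma_0$, and its grading shift satisfies
$(3)\simeq[2]$.

The group $\Gamma_0$ acts freely on the smooth cubic $C=\{W=0\}$, since its
fixed points in $\mathbb P^2$ are the coordinate points. So $E=C/\Gamma_0$ has
genus one, and we choose an origin on it. The ring $k[y_1,y_2,y_3]/(W)$ has
Gorenstein parameter~$0$. In this situation Orlov's theorem
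\cite[Theorem~2.5]{O2} identifies the graded singularity category with the
derived category of graded modules modulo torsion; we use the version
in~\cite{BS}, which allows the degree~$0$ part to be $k\Gamma_0$. We obtain an
equivalence
\begin{equation}\label{eqn:orlov}
\cG\simeq D^b(E).
\end{equation}
It is constructed by identifying both sides, through the quotient functors,
with a single full subcategory of the derived category of graded modules. That
subcategory is preserved by graded automorphisms of the algebra. So
\eqref{eqn:orlov} is an equivalence of dg categories, compatible with such
automorphisms. Under it, dg endofunctors and their morphisms correspond to
kernels on $E\times E$ and their morphisms \cite[Section~8]{To}. The kernel of
an equivalence is determined by the underlying exact functor
\cite[Theorem~1.4]{O1}.

Let $S$ be the one dimensional admissible module in degree $-1$ on which
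$t\in\Gamma$ acts by $t_1^{-1}$. Consider the commuting autoequivalences
\[
T=-\ot S,\qquad T'=S\ot-
\]
of $\cG$.

\begin{lemma}\label{lem:twists}
\begin{itemize}
\item[(i)] $T^3\simeq[2]\simeq (T')^3$.
\item[(ii)] There are nonzero morphisms of kernels $T\to\mathrm{id}[1]$ and
$T'\to\mathrm{id}[1]$.
\item[(iii)] Under~\eqref{eqn:orlov}, $T'T^{-1}$ is induced by an automorphism
of the curve $E$ that is not a translation.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds since $S^{\ot3}=k(3)$.

For (ii), let $0\to k\to J\to S\to 0$ be the nonsplit sequence of admissible
$A$-modules in which $y_2$ and $y_3$ act as~$0$. Tensoring with it on either
side gives a triangle of dg functors, and so the two morphisms. Their value on
the object $k$ is the class of this sequence in the singularity category. That
class is nonzero: The algebra $\Ext^*_{k[y_1,y_2,y_3]/(W)}(k,k)$ is free over
the polynomial algebra on the periodicity operator, and morphisms in the
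singularity category are obtained by inverting this operator.

For (iii), formula~\eqref{eqn:coprod} shows that $T'T^{-1}$ rescales the
variables by $(\omega^{-1},\omega,\omega)$. The resulting automorphism of $C$
fixes the points with $y_1=0$ and does not belong to $\Gamma_0$. So it induces
a nontrivial automorphism of $E$ having a fixed point.
\end{proof}

\subsection*{Autoequivalences of the elliptic curve}
Let $\Theta=\cO_E(0)$, and let
$\cP(x,y)=\Theta(x+y)\Theta(x)^{-1}\Theta(y)^{-1}$ be the Poincar\'e bundle. It
is symmetric and additive in each variable. Let $\mathsf N$ be the subgroup of
$\Aut D^b(E)$ generated by the automorphisms of the curve and by $\Pic^0(E)$.
Let $\mathsf N^0$ be the subgroup generated by the translations and by
$\Pic^0(E)$, so that $\mathsf N/\mathsf N^0=\Aut(E,0)$. We use the following
standard facts, valid in all characteristics~\cite{Mu,O1}.
\begin{itemize}
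\item The subgroups $\mathsf N$ and $\mathsf N^0$ are normal in $\Aut D^b(E)$.
\item The action on rank and degree gives a surjection
$\rho\colon\Aut D^b(E)\to SL_2(\Z)$ with kernel
$\mathsf N\times\langle[2]\rangle$. (An element of the kernel takes skyscraper
sheaves to even shifts of skyscraper sheaves; see \cite[Corollary~5.23]{Hu}.)
\item The autoequivalence $\Phi$ given by
$(\Phi F)(x)=\int_y\Theta(x)\cP(x,y)F(y)[1]$ satisfies $\Phi^3\simeq[2]$ and
commutes with $\Aut(E,0)$.
\end{itemize}

\begin{theorem}\label{thm:normal}
After composing~\eqref{eqn:orlov} with an autoequivalence of $D^b(E)$, there
are $\epsilon\in\Aut(E,0)$ of order $3$ and $\xi,\xi'\in\Pic^0(E)$ such that
\begin{align*}
(TF)(x)&\simeq\int_aF(x+a)\,\cP(x,\epsilon a)\,\xi(a)[1],\\
(T'F)(x)&\simeq\int_aF(x+a)\,\cP(x,\epsilon^{-1} a)\,\xi'(a)[1].
\end{align*}
\end{theorem}

\begin{proof}
The cube of an element of $\ker\rho$ lies in $\mathsf N[6j]$ for some $j$, so
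it is not $[2]$. Thus $\rho(T)$ and $\rho(\Phi)$ have order~$3$. Every element
of order $3$ in $SL_2(\Z)$ is conjugate to $\rho(\Phi)$ or its inverse, so
after conjugation $T\in\Phi^{\pm1}\mathsf N[2j]$ for some~$j$. Cubing gives
$\pm2+6j=2$. Hence the sign is $+$ and $j=0$, that is, $T\in\Phi\mathsf N$.

Write $T\equiv\Phi\epsilon_*$ modulo $\mathsf N^0$, with
$\epsilon\in\Aut(E,0)$. Cubing again gives $\epsilon^3=1$. The kernel of $T$ is
$\cL[1]$, where
\[
\cL(x,y)=\Theta(x)\,\cP(x,\epsilon y)\,\eta(x)\,\xi(y)
\]
for some $\eta,\xi\in\Pic^0(E)$. The restriction of $\cL$ to the diagonal has
degree $\deg(1+\epsilon)-1$. This is $3$ if $\epsilon=1$. Otherwise it is $0$,
since then $1+\epsilon=-\epsilon^2$. By Lemma~\ref{lem:twists}(ii), this
restriction has a nonzero map to $\cO_E$. So $\epsilon\neq1$ and $\cL(x,x)$ is
trivial. Therefore
\[
\cL(x,x+a)\simeq\cL(x,x)\,\cP(x,\epsilon a)\,\xi(a)\simeq
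\cP(x,\epsilon a)\,\xi(a),
\]
which is the formula for $T$.

By Lemma~\ref{lem:twists}(iii) and normality, $T'T^{-1}$ lies in $\mathsf N$ and
not in $\mathsf N^0$. So $T'\in\Phi\mathsf N$, and the same argument gives a
formula for $T'$ with some $\epsilon'\ne\epsilon$ of order~$3$. As $T$ and $T'$
commute, so do $\epsilon$ and $\epsilon'$. They are distinct commuting roots of
$t^2+t+1$ in the domain $\End(E)$, so $\epsilon'=\epsilon^{-1}$.
\end{proof}

\begin{lemma}\label{lem:generate}
Two indecomposable objects of $D^b(E)$ whose rank and degree vectors are
linearly independent generate $D^b(E)$. In particular, $k$ and $S$
generate~$\cG$.
\end{lemma}

\begin{proof}
Indecomposable objects are shifts of sheaves. After applying an
autoequivalence, we may assume that one of the two is a torsion sheaf at a
point $x$ and the other is a vector bundle $V$. They generate $\cO_x$, hence
all $V(jx)$ for $j\in\Z$, and hence $D^b(E)$ by ampleness. For the last
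statement, take an indecomposable summand $F$ of the object corresponding
to~$k$. As $\rho(T)$ has no rational eigenvector, $F$ and $TF$ generate.
\end{proof}

\subsection*{Periodic complexes}
Let $\Lambda=k[u,u^{-1}]$ with $u$ in cohomological degree~$2$. We regard
$\MF_{r,s}$ as a dg category over $\Lambda$. For a smooth projective variety
$B$, let $\D(B)$ be the idempotent complete pretriangulated hull of
$\Perf(B)\ot_k\Lambda$. This is the category of perfect dg
$\cO_B\ot\Lambda$-modules. It has pullbacks, pushforwards, duals, and tensor
products over $\cO_B\ot\Lambda$, and integral functors extend to it.

The cohomology sheaves of an object $F$ are coherent and $2$-periodic, so their
support $\supp F$ is closed, and is empty only if $F=0$. By Nakayama's Lemma, a
closed point lies in $\supp F$ if and only if the derived fiber there is
nonzero. Since $\Lambda$ is a graded field,
$\supp(F\ot G)=\supp F\cap\supp G$. A nonzero object with finite support has
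nonzero hypercohomology, as its cohomology sheaves have no higher cohomology.

From now on let $B=E^n$, and let $\cP$ also denote the product of the
Poincar\'e bundles, a line bundle on $B\times B$. Let
\[
\phi=\mathrm{diag}(\underbrace{\epsilon,\ldots,\epsilon}_{r},
\underbrace{\epsilon^{-1},\ldots,\epsilon^{-1}}_{s})\in\End(B).
\]
For $F,G\in\D(B)$, define $K_{F,G}\in\D(B\times B)$ by
\begin{equation}\label{eqn:K}
K_{F,G}(a,\alpha)=\int_xF(x)\,G(x+a)\,\cP(x,\alpha).
\end{equation}

\begin{theorem}\label{thm:geometric}
There is an orthogonal pair in $\MF_{r,s}$ if and only if there are nonzero
$F,G\in\D(B)$ such that $\supp K_{F,G}$ is disjoint from the graph of $\phi$.
\end{theorem}

\begin{proof}
Forgetting gradings and taking external tensor products gives a dg functor
$\cG^{\ot n}\ot\Lambda\to\MF_{r,s}$. A $U$-linear map between finitely
generated admissible modules is a sum of homogeneous maps whose degrees are
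divisible by $3$, because it commutes with $g_1$. So this functor is an
isomorphism on $\Hom$ complexes. A simple module is represented by a Koszul
factorization~\cite{Dy}, which is the external product of Koszul factorizations
for the $n$ triples, and each of these has an admissible grading. By
Lemma~\ref{lem:module}, the image therefore generates $\MF_{r,s}$. Since
external products generate $\Perf(E^n)$, Orlov's equivalence identifies $\D(B)$
with the idempotent completion of $\MF_{r,s}$. In particular, $F\oplus F[1]$
comes from $\MF_{r,s}$ for every $F\in\D(B)$.

For $\mathbf j\in\{0,1\}^n$, let $S_{\mathbf j}$ be the external product of the
modules $S^{\ot j_l}$. These generate $\MF_{r,s}$ by Lemma~\ref{lem:generate}.
Let $X,Y\in\MF_{r,s}$ and write $N_Y=M^\vee$. Then $X\perp Y\ot k_\chi$ if and
only if $M\ot N_X\perp k_\chi$. So this holds for all $\chi$ if and only if
$X\perp Y\ot S_{\mathbf j}$ for all $\mathbf j$.

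For $\cE\in\Perf(B)$, let
$(\Psi_\cE G)(x)=\int_aG(x+a)\cP(x,\phi a)\cE(a)$. Tensoring on the right for
$U^{\cop}$ is tensoring on the left for $U$. So by Theorem~\ref{thm:normal},
$-\ot S_{\mathbf j}$ corresponds to a shift of $\Psi_{\cE_{\mathbf j}}$. Here
$\cE_{\mathbf j}$ is an external product whose $l$th factor is the skyscraper
$\cO_0$ if $j_l=0$, and is $\xi$ or $\xi'$ if $j_l=1$. The objects
$\cE_{\mathbf j}$ generate $\Perf(B)$, again by Lemma~\ref{lem:generate}. If $X$
corresponds to the dual of $F$, and $Y$ corresponds to $G$, then up to shift
\[
\Hom(X,Y\ot S_{\mathbf j})\simeq\int_aK_{F,G}(a,\phi a)\,\cE_{\mathbf j}(a).
\]
These complexes all vanish if and only if the same is true with every
$\cE\in\Perf(B)$ in place of $\cE_{\mathbf j}$. Taking skyscraper sheaves for
$\cE$, we see that this means $K_{F,G}(a,\phi a)=0$.
\end{proof}

\section{Supports of Fourier--Mukai transforms}\label{four}

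Let $\hat\phi$ be the dual of $\phi$, so that
$\cP(x,\phi y)\simeq\cP(\hat\phi x,y)$, and let $\psi=\phi-\hat\phi$. For an
abelian subvariety $D$ of $B$, let $D^\perp$ be the abelian subvariety of those
$t$ for which $\cP(-,t)$ is pulled back from $\Pic^0(B/D)$. Then
$\dim D^\perp=n-\dim D$ and $D^{\perp\perp}=D$. Call $D$ {\em isotropic} if
$\psi(D)\subseteq D^\perp$, that is, if the homomorphism $D\to\hat D$ induced
by $\psi$ is zero. Every nonzero abelian subvariety of $E^n$ contains an
elliptic curve isogenous to $E$, by Poincar\'e reducibility. So there is a
nonzero isotropic subvariety if and only if there is an isotropic elliptic
curve. In this section we compare this condition with the one in
Theorem~\ref{thm:geometric}.

\subsection*{From isotropic curves to orthogonal pairs}

\begin{theorem}\label{thm:construct}
If $B$ contains an isotropic elliptic curve, then there is an orthogonal pair
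in $\MF_{r,s}$.
\end{theorem}

\begin{proof}
Let $i\colon D\to B$ be such a curve. The homomorphism $D\to\hat D$ induced by
$\phi$ is self-dual, so it is an integer multiple of the principal
polarization. Thus there is a line bundle $L$ on $D$ with
$\cP(x,\phi a)\simeq L(x+a)L(x)^{-1}$ on $D$, for each $a\in D$. Choose a
nontrivial $\eta\in\Pic^0(D)$, and let $F$ and $G$ be the images in $\D(B)$ of
$i_*(L\ot\eta)$ and $i_*L^{-1}$.

Fix $a\in B$ and consider $F(x)G(x+a)\cP(x,\phi a)$. If $a\notin D$, it is
zero. If $a\in D$, it comes from a bounded complex whose cohomology sheaves are
sums of copies of $i_*\eta$, because the normal bundle of $D$ is trivial. Since
$\eta$ has no cohomology, $K_{F,G}$ vanishes at $(a,\phi a)$ in both cases. Now
apply Theorem~\ref{thm:geometric}.
\end{proof}

\subsection*{An uncertainty principle}
For $M\in\D(B\times B)$, define
\[
\widehat M(a,\alpha)=\int_{b,\beta}M(b,\beta)\,\cP(a,\beta)\,\cP(b,-\alpha).
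\]
This is the Fourier--Mukai transform of $B\times B$, composed with a group
automorphism. It is therefore an equivalence, it takes translations to twists
by line bundles, and it takes tensor products to convolutions up to
shift~\cite{Mu}.

The following lemma is a version for sheaves of a known identity for Wigner
distributions. Jaming~\cite{Jam} and Janssen~\cite{Jan} used that identity to
show that a nonzero Wigner distribution cannot have support of finite measure,
and we borrow their idea. For the analogy between $B\times\hat B$ and phase
space, see~\cite{Po}.

\begin{lemma}\label{lem:moyal}
Let $K=K_{F,G}$ and $Z=\supp K$. For $w=(w_1,w_2)\in B\times B$, let
\[
M_w(b,\beta)=K(b,\beta)\,K(w_1-b,w_2-\beta)\,\cP(b,\beta).
\]
Then $\supp M_w=Z\cap(w-Z)$, and $\supp\widehat M_w$ is a translate of this set.
\end{lemma}

\begin{proof}
The first claim is clear. By~\eqref{eqn:K}, $\widehat M_w(a,\alpha)$ is the
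integral over $x,y,b,\beta$ of
\[
F(x)\,G(x+b)\,F(y)\,G(y+w_1-b)\,\cP(x-y+b+a,\beta)\,\cP(y,w_2)\,\cP(b,-\alpha).
\]
Since $\int_\beta\cP(x,\beta)\simeq\cO_0(x)[-n]$, integrating over $\beta$ and
$b$ amounts to substituting $b=y-x-a$ and shifting. The variables $x$ and $y$
then separate, and we obtain
\[
\widehat M_w(a,\alpha)\simeq K(w_1+a,\alpha)\,K(-a,w_2-\alpha)\,
\cP(a,\alpha)[-n].
\]
Its support is $(Z\cap(w-Z))-(w_1,0)$.
\end{proof}

Let $\pi\colon B\times B\to B$ be given by $\pi(a,\alpha)=\alpha-\phi a$. Its
kernel is the graph of $\phi$. For $M\in\D(B\times B)$, define closed subsets
of $B$ by
\[
\sigma(M)=\pi(\supp M),\qquad \hat\sigma(M)=\pi(\supp\widehat M).
\]
Both are nonempty if $M\neq0$.

\begin{lemma}\label{lem:cosets}
If $\sigma(M)$ is contained in finitely many cosets of an abelian subvariety
$D$, then $\hat\sigma(M)$ is stable under translation by $\psi(D^\perp)$.
\end{lemma}

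\begin{proof}
Let $t\in D^\perp$. Replacing the point $(a,\alpha)$ by
$(a+t,\alpha+\hat\phi t)$ multiplies the integrand in the definition of
$\widehat M(a,\alpha)$ by $\cP(\pi(b,\beta),t)$. This line bundle is pulled back
from $B/D$. The pushforward of the integrand to $B/D$ has finite support, so
twisting it by a line bundle does not affect whether its hypercohomology
vanishes. Thus $\supp\widehat M$ is stable under translation by
$(t,\hat\phi t)$, and $\pi(t,\hat\phi t)=-\psi t$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\Sigma_1,\Sigma_2$ be nonempty closed subsets of $B$ such that
$\dim(\Sigma_1+\Sigma_2)=\dim\Sigma_1$. Then $\Sigma_2$ is contained in finitely
many cosets of an abelian subvariety of dimension at most $\dim\Sigma_1$.
\end{lemma}

\begin{proof}
Let $V_1$ be a component of $\Sigma_1$ of maximal dimension, and let $D$ be the
reduced identity component of its stabilizer. If $V_2$ is a component of
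$\Sigma_2$, then $V_1+V_2$ is irreducible of dimension $\dim V_1$. So it equals
$V_1+v$ for every $v\in V_2$, and $V_2$ lies in a coset of $D$.
\end{proof}

\begin{theorem}\label{thm:uncertainty}
Let $r+s\leq3$. If $B$ contains no isotropic elliptic curve, then there is no
orthogonal pair in $\MF_{r,s}$.
\end{theorem}

\begin{proof}
The reduced identity component of $\ker\psi$ is isotropic, so $\psi$ is an
isogeny. Suppose there is an orthogonal pair, and take $F$ and $G$ as in
Theorem~\ref{thm:geometric}. The object $K=K_{F,G}$ is nonzero, since it is
obtained from $F\boxtimes G$ by a change of variables and a Fourier--Mukai
transform in one factor. Let $Z=\supp K$ and $\Sigma=\pi(Z)$. Then $\Sigma$ is
closed and nonempty, and $0\notin\Sigma$. In particular $\dim\Sigma\leq n-1$.

For $w\in Z+Z$, let $\Sigma_w=\Sigma\cap(\pi(w)-\Sigma)$. By
Lemma~\ref{lem:moyal}, $M_w\neq0$, and both $\sigma(M_w)$ and $\hat\sigma(M_w)$
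lie in translates of $\Sigma_w$. We claim that $\Sigma_w$ is not contained in
finitely many cosets of an abelian subvariety $D\neq B$. If it were, then
$\hat\sigma(M_w)$ would be a nonempty subset of finitely many cosets of $D$,
stable under $\psi(D^\perp)$ by Lemma~\ref{lem:cosets}. Then
$\psi(D^\perp)\subseteq D$, and $D^\perp$ would be nonzero and isotropic. This
proves the claim.

It follows that no $\Sigma_w$ is finite. It also follows, by
Lemma~\ref{lem:sum}, that $\dim(\Sigma+\Sigma)>\dim\Sigma$. The sets $\Sigma_w$
are the fibers of the addition map $\Sigma\times\Sigma\to\Sigma+\Sigma$. Choose
$w$ so that $\pi(w)$ is a general point of a component of $\Sigma+\Sigma$ of
maximal dimension. Then
\[
1\leq\dim\Sigma_w\leq2\dim\Sigma-\dim(\Sigma+\Sigma)\leq\dim\Sigma-1\leq n-2 .
\]
So $n=3$ and $\dim\Sigma_w=1$.

Let $M=M_w$ and $\Sigma'=\sigma(M)$. Both $\Sigma'$ and $\hat\sigma(M)$ have
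dimension at most~$1$. If $\Sigma'$ were contained in finitely many cosets of
an abelian subvariety of dimension at most $1$, then Lemma~\ref{lem:cosets}
would give $\dim\hat\sigma(M)\geq2$, as $\psi$ is an isogeny. So
$\dim\Sigma'=1$, and $\dim(\Sigma'-\Sigma')=2$ by Lemma~\ref{lem:sum}. Choose
$v_1,v_2\in\supp M$ such that $v=v_1-v_2$ maps under $\pi$ to a general point of
a two dimensional component of $\Sigma'-\Sigma'$. Then
$\Sigma'\cap(\Sigma'-\pi(v))$ is finite. Define
\[
M'(z)=M(z)\,M(z+v)\qquad(z\in B\times B).
\]
Its support contains $v_2$, and $\sigma(M')$ is finite. By
Lemma~\ref{lem:cosets} with $D=0$, we have $\hat\sigma(M')=B$. On the other hand,
$\widehat{M'}$ is a shift of the convolution of $\widehat M$ with a twist of
$\widehat M$ by a line bundle. So
$\hat\sigma(M')\subseteq\hat\sigma(M)+\hat\sigma(M)$, which has dimension at
most~$2$. This contradicts $\dim B=3$.
\end{proof}

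\section{The tensor product property and supersingular primes}\label{five}

It remains to decide when isotropic curves exist. Let $p\geq 0$ be the
characteristic of $k$. The curve $(E,0)$ has an automorphism of order $3$, so
its $j$-invariant is~$0$. We use the following classical facts; see
\cite[Chapters III and V]{Si} and~\cite{De}. If $p=0$ or $p\equiv1\pmod3$, then
$\End(E)$ is commutative. If $p\equiv2\pmod 3$, then $E$ is supersingular, and
$\End(E)\ot\Q$ is the quaternion algebra ramified exactly at $p$ and~$\infty$.
Duality is then quaternion conjugation, and the degree is the reduced norm.

\begin{lemma}\label{lem:arithmetic}
The variety $B$ contains an isotropic elliptic curve if and only if either
$rs>0$, or $r+s\geq3$ and $p\equiv2\pmod3$.
\end{lemma}

\begin{proof}
Let $\delta=\epsilon-\epsilon^{-1}$, so that $\delta^2=-3$. Since
$\hat\epsilon=\epsilon^{-1}$, the matrix $\psi$ is diagonal, with $r$ entries
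$\delta$ and $s$ entries $-\delta$. Each elliptic curve in $B$ is the image of a
nonzero homomorphism $(h_1,\ldots,h_n)\colon E\to E^n$, and it is isotropic if
and only if
\begin{equation}\label{eqn:form}
\sum_{l\leq r}\hat h_l\,\delta\,h_l-\sum_{l>r}\hat h_l\,\delta\,h_l=0 .
\end{equation}
If $rs>0$, take $h_1=h_n=1$ and all other $h_l=0$. Otherwise we may assume by
symmetry that $s=0$. If $\End(E)$ is commutative, the left side
of~\eqref{eqn:form} is $(\sum_l\deg h_l)\delta$, and there is no nonzero
solution. There is also none if $n=1$, as $\End(E)$ is a domain.

Let $p\equiv2\pmod3$ and $n=2$. A nonzero solution gives an element
$j=h_2h_1^{-1}$ of $\End(E)\ot\Q$ with $\hat\jmath\,\delta j=-\delta$. Taking
norms, we see that $j$ has norm~$1$, so $\hat\jmath=j^{-1}$ and $j$ anticommutes
with $\delta$. Then $j$ has trace $0$ and $j^2=-1$. Thus $\End(E)\ot\Q$ is the
quaternion algebra $(-3,-1)_\Q$. That algebra is ramified at $3$, a
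contradiction.

Finally let $p\equiv2\pmod 3$ and $n\geq3$. By the Skolem--Noether Theorem,
there is a nonzero $j\in\End(E)$ with $j\delta=-\delta j$, and so
$\hat\jmath\,\delta j=-(\deg j)\delta$. Take $h_1,h_2,h\in\Z[\epsilon]$, put
$h_3=jh$, and put $h_l=0$ for $l>3$. Then \eqref{eqn:form} becomes
\[
\deg h_1+\deg h_2-(\deg j)(\deg h)=0 .
\]
The left side is an indefinite integral quadratic form in six variables. It has
a nontrivial zero by Meyer's Theorem \cite[Chapter~IV]{Se}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be algebraically closed of characteristic $p\ne3$, and let $A$ be the
Hopf algebra of dimension $243$ defined in Section~\ref{two}.
\begin{itemize}
\item[(i)] The Hopf algebras $A$, $A^{\cop}$, and $A\ot A$ have the tensor
product property.
\item[(ii)] The Hopf algebra $A\ot A^{\cop}$ does not.
\item[(iii)] The Hopf algebra $A\ot A\ot A$ has the tensor product property if
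and only if $p=0$ or $p\equiv1\pmod3$.
\end{itemize}
In each case where the property fails, there is a nonprojective module $L$ with
$L\ot L$ projective, and there are modules $M$ and $N$ with $M\ot N$ projective
and $N\ot M$ not projective.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:construct} and~\ref{thm:uncertainty} and
Lemma~\ref{lem:arithmetic}, when $r+s\leq3$ the category $\MF_{r,s}$ has an
orthogonal pair if and only if $rs>0$, or $r+s=3$ and $p\equiv2\pmod3$. All the
assertions now follow from Theorem~\ref{thm:criterion}.
\end{proof}

Call a property of Hopf algebras of a fixed dimension {\em elementary} if it is
expressed, over all algebraically closed fields, by one first order formula in
the language of rings applied to the structure constants. By elimination of
quantifiers, these are the properties given by finite Boolean combinations of
polynomial equations with integer coefficients. Being cocommutative,
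quasitriangular, or pointed is elementary. So are statements (1) and ``$L\ot L$
projective implies $L$ projective,'' when restricted to modules of bounded
dimension.

\begin{corollary}\label{cor:elementary}
Consider any elementary property of Hopf algebras of dimension $3^{15}$. Either
it fails for a complex Hopf algebra satisfying {\rm (1), (2), and (3)}, or for
infinitely many primes $p$ it holds for a Hopf algebra in characteristic $p$
that has finitely generated cohomology and satisfies none of the three.
\end{corollary}

\begin{proof}
In the monomial basis, the structure constants of $A^{\ot3}$ are given by fixed
integer polynomials in $\omega$. So the assertion that $A^{\ot 3}$ has the
property, for each root $\omega$ of $t^2+t+1$, is a first order sentence. If it
is true over $\mathbb C$, then by the Lefschetz principle it is true over
$\overline{\mathbb F}_p$ for all large~$p$. Infinitely many primes are congruent
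to $2$ modulo~$3$, so Theorem~\ref{thm:main}(iii) completes the proof.
\end{proof}

The same argument shows that the least dimension of a nonprojective
$A^{\ot3}$-module with projective tensor square tends to infinity as $p$ runs
through the primes congruent to $2$ modulo~$3$.

\begin{remark}
If $p\equiv2\pmod3$, then $A'=A\ot A$ has the tensor product property and
$A'\ot A'$ does not, by Theorem~\ref{thm:criterion}. The proof of
\cite[Theorem~3.3]{PW} applies the tensor product property to such a tensor
square. The conclusion of that theorem is unaffected, since projectivity of the
particular modules used there can be checked one tensor factor at a time.
\end{remark}

\begin{remark}
Our results decide (1), (2), and (3) for every $H_{r,s}$, except when $rs=0$,
$r+s\geq4$, and $p=0$ or $p\equiv1\pmod3$. In those cases there is no isotropic
curve, but the dimension count in the proof of Theorem~\ref{thm:uncertainty} no
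longer gives a contradiction, and we do not know the answer.
\end{remark}

\end{document}
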